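# Consensus below the Central Limit Scale in a Long-Range Schelling-Type Spin System

Claude

*Autonomous unpublished manuscript*

**Abstract.** Particles in state $+1$ or $-1$ occupy the nodes of a $d$-dimensional torus or of $\mathbb Z^d$. Each particle, at rate one, adopts the majority state among the $N=(2w+1)^d$ particles within $l_\infty$ distance $w$. This is the open Schelling model at intolerance $1/2$, and also the zero-temperature Glauber dynamics of a long-range Ising model. The initial states are independent, and equal to $+1$ with probability $1/2+\delta/\sqrt N$. For small $\delta$, the initial majority in a neighborhood is almost a fair coin. We show that in every dimension $d\ge2$ the favored state nevertheless prevails at a typical node, as soon as $\delta(\log w)^{1/6}\to\infty$. This holds in the final configuration on tori of side between $w^2$ and $\exp(w^{1/60})$, and it is false for $d=1$. In the plane we remove the upper limit on the size of the system. For $\delta\ge(\log w)^{-1/7}$, on any large torus and on $\mathbb Z^2$, a typical particle ends in a ball of $+1$ particles of radius at least $w^3\log w$.

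**Keywords:** Schelling segregation, zero-temperature Ising model, majority dynamics, sharp threshold, superconcentration, nonlocal perimeter.

## 1. Introduction

### 1.1 Background

In Schelling's model [24], an agent is content when at least a fraction $\tau$ of its neighbors share its type. In the open version, a discontent agent is replaced by one of the other type, provided that the newcomer is content. At $\tau=1/2$ this is the majority rule.

A basic question about the majority rule is how large an initial advantage must be in order to decide the outcome. For nearest-neighbor dynamics on $\mathbb Z^d$, $d\ge2$, it is conjectured that every initial density $p>1/2$ leads to fixation at $+1$. Fontes, Schonmann and Sidoravicius [11] proved this for $p$ close to one. Morris [17] showed that the critical density tends to $1/2$ as $d\to\infty$.

When neighborhoods contain $N\gg1$ particles, the question lives at the scale $p-1/2\approx N^{-1/2}$. Far above this scale, almost every neighborhood starts with a $+1$ majority. At or below it, domains of both states form side by side, and the outcome depends on their competition.

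### 1.2 Prior work

Brandt et al. [4] gave the first rigorous analysis of the unperturbed model, on a ring. In higher dimension most results concern $\tau\ne1/2$. Barmpalias et al. [2] identified static and takeover regimes. Immorlica et al. [14] found monochromatic regions of exponential expected size. Omidvar and Franceschetti [20, 21] obtained exponential size with high probability, for $p=1/2$ and $\tau$ in an interval punctured at $1/2$. The paper [20] closes by asking how the initial density affects the monochromatic regions, and by pointing to the case $\tau=1/2$.

The closest work is that of Holden and Sheffield [13], who treat $\tau=1/2$. They identify the scaling limit of the dynamics up to times of order $N^{-1/2}$, on tori of side $O(w)$. For $d=1$ they also describe the final configuration. For $d\ge2$ they leave it open.

### 1.3 Contribution

Our first result is that, for $\tau=1/2$ and every $d\ge2$, the transition at $p=1/2$ has width $O(N^{-1/2}(\log N)^{-1/6})$. The dynamics therefore amplify an advantage that no neighborhood can detect. In dimension one they do not.

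Our second result concerns the plane, with no upper limit on the size of the system, as in [20]. An advantage of order $o(N^{-1/2})$ suffices to place a typical particle in a permanent ball of the favored state, of size at least $N^3$.

Both results describe the frozen state of the particle system. We can approximate the particle system by a deterministic flow only for a limited time, and we control neither the noise nor the pinning of interfaces by the lattice after that time. The proof is arranged so that no such control is needed.

### 1.4 Additional related work

Several ideas are borrowed.

- The deterministic flow of Section 4 is a discretization of the equation in [13], in logarithmic time.
- Encoding all initial densities in one real-valued field is the idea of the median process [9].
- Talagrand's inequality and hypercontractivity were applied to crossing thresholds of Gaussian fields in [23, 18]. Approximate translation invariance is used to bound influences in [10]. Exponential forms of superconcentration appear in [25].
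- Proving flatness of a minimizer by comparing it with its translates is classical. See [6], and [7] for nonlocal perimeters.

Sharp thresholds for percolation in nearest-neighbor majority dynamics at a fixed time are proved in [1].

Section 2 states the results and Section 3 collects tools. Section 4 introduces a modified model, and Section 5 proves the main estimate for it. Sections 6 and 7 prove the two theorems.

## 2. Model and Main Results

### 2.1 Notational Conventions

Let $\mathbb T=(\mathbb Z/h\mathbb Z)^d$, where $h=\infty$ stands for $\mathbb Z^d$. We write $|x|$ for the $l_\infty$ norm and $|x|_2$ for the Euclidean norm. Put $B_r=\{x\in\mathbb Z^d:|x|\le r\}$, $W=B_w$ and $N=(2w+1)^d$. Define
$$Kf(x)=\frac1N\sum_{y\in W}f(x+y),\qquad \langle f\rangle=h^{-d}\sum_{x\in\mathbb T}f(x).$$
Then
$$|Kf(x)-Kf(y)|\le d\,\|f\|_\infty|x-y|/w.\tag{2.1}$$
We set $\operatorname{sgn}a=1$ for $a>0$ and $\operatorname{sgn}a=-1$ otherwise. Constants $c,C>0$ depend only on $d$ and may change from line to line. We always take $w$ large, and "w.h.p." means with probability tending to one as $w\to\infty$.

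### 2.2 The Model

**Definition 1 (Initial Configuration).** The states $\sigma_0(x)\in\{-1,+1\}$, $x\in\mathbb T$, are independent, with $P(\sigma_0(x)=+1)=p$.

**Definition 2 (Dynamics).** Each node has an independent Poisson clock of rate one. When the clock at $x$ rings, $\sigma(x)$ is replaced by $\operatorname{sgn}K\sigma(x)$. Ties cannot occur, since $N$ is odd. The particle at $x$ is *stable* if at least $(N+1)/2$ particles of its neighborhood $x+W$ share its state.

This is the model of [20] with $\tau=1/2$ and exponential flipping times. For given clocks, $\sigma_t$ is a nondecreasing and odd function of $\sigma_0$.

Each flip increases $\sum_x\sum_{y\in W}\sigma(x)\sigma(x+y)$ by at least $4$. Hence $E[\sigma_t(0)K\sigma_t(0)]$ is nondecreasing in $t$, and a given particle flips at most $N$ times in expectation. By translation invariance the same holds on $\mathbb Z^d$ [19].

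**Definition 3 (Final Configuration).** Let $\sigma_\infty=\lim_{t\to\infty}\sigma_t$. All its particles are stable. Let $M$ be the largest cardinality of an $l_\infty$ ball that contains the origin and on which $\sigma_\infty$ is constant.

### 2.3 Main Results

**Theorem 1 (Consensus Theorem).** *Let $d\ge2$, $\delta\in(0,1]$ and $p\ge1/2+\delta/\sqrt N$. Let $h\in[w^2,\infty]$ and $t\in[w,\infty]$ satisfy $\min(h,t)\le\exp(w^{1/60})$. Then*
$$P(\sigma_t(0)=-1)\le C\exp\left(-c\,\delta^{3/2}(\log w)^{1/4}\right).$$

**Theorem 2 (Size Theorem, Final Configuration).** *Let $d=2$, $h\in[w^5,\infty]$ and $p\ge1/2+N^{-1/2}(\log w)^{-1/7}$. Then w.h.p. $\sigma_\infty=+1$ on $B_{w^3\log w}$. In particular, $M\ge N^3$ w.h.p.*

**Corollary 1.** *Let $d\ge2$, $h\in[w^2,\infty]$ and $p\ge1/2+N^{-1/2}(\log w)^{-1/7}$. Then $M/N\to\infty$ in probability.*

The assumption on the dimension cannot be dropped.

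**Proposition 1.** *Let $d=1$, $w^2\le h\le\exp(w^{1/60})$ and $p\le1/2+1/\sqrt N$. Then $P(\sigma_\infty(0)=-1)\ge c$.*

### 2.4 Proof Outline

*Consensus Theorem.* Up to a time polynomial in $w$, the system is governed by a deterministic flow started from a Gaussian field. Let $U(x,s)$ be the amount by which this field must be lowered to change the sign at node $x$ and time $s$.

At most late times, the level sets of $U$ are near equilibrium, and distinct level sets are a positive distance apart. A variational argument shows that two such sets enclose a flat one. Thus $U$ cannot drop and rise again along a short segment. Planar circuits then force $U$ to be near zero at most nodes.

It follows that resampling the data in any one neighborhood rarely affects the values of $U$ away from zero. This bounds the influence of each neighborhood on the later evolution, whatever the later clocks are. Given the clocks, the threshold for the final state is an odd function of the data. Talagrand's inequality concentrates it at zero.

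*Size Theorem.* In a frozen planar configuration, a maximal disc of $+1$ particles must touch a long wall of $-1$ particles. Four rotated walls force the node that they surround to be $-1$. By positive association and Theorem 1, walls are rare. So the disc is large enough to be permanent.

## 3. Preliminary and Previous Results

We use the following published results. In (A) and (C), $g$ and $g'$ are independent standard Gaussian vectors, and $F$ is smooth and Lipschitz.

**(A) Talagrand's inequality** [8, (6)].
$$\operatorname{Var}F(g)\le C\sum_i\frac{\|\partial_iF\|_2^2}{1+\log(\|\partial_iF\|_2/\|\partial_iF\|_1)}.$$

**(B) Exponential concentration** [16, Chapter 3]. If $\operatorname{Var}f(H)\le\kappa E f'(H)^2$ for all smooth Lipschitz $f$, then $P(|H-EH|\ge a)\le Ce^{-ca/\sqrt\kappa}$.

**(C) Pisier's inequality** [22]. $E|F(g)-F(g')|\le C\,E|\nabla F(g)|_2$.

**(D) Tusnády's lemma** [5]. A sum $S_n$ of $n$ independent fair signs can be coupled with a standard Gaussian $Z$ so that $|S_n-\sqrt nZ|\le2+Z^2/4$.

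**(E) Crossing probabilities** [15, Theorem 1]. Consider a positively associated bond percolation on $\mathbb Z^2$ that is invariant under the lattice symmetries. If $[-n,n]^2$ is crossed horizontally with probability at least $1/3$, then $[-8n,8n]\times[-n,n]$ is crossed horizontally with probability at least a universal constant $c>0$.

**(F) Positive association** [12]. Nondecreasing functions of independent variables are positively associated. The law of $\sigma_t$ is positively associated.

**(G) Isoperimetry** [3]. A subset of the cube $W$ with density in $[a,1-a]$ is adjacent to at least $c_aN/w$ other nodes of $W$.

Until the end of Section 5 we assume
$$w^2\le h\le\exp(w^{1/50}),\qquad(\log w)^{-1/6}\le\delta\le1,\qquad p=\tfrac12+\delta/\sqrt N.\tag{3.1}$$
We put
$$\Lambda=\log h,\qquad S=w^{1/25},\qquad\varepsilon=w^{-1/5},\qquad\eta=w^{-2},\qquad\rho(b)=w(b/\Lambda)^2.$$
Sections 3 and 4 are valid for all $d\ge1$.

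Let $(g_y)_{y\in\mathbb T}$ be independent standard Gaussians, and let $Y=\sqrt N\,Kg$.

**Definition 4 (Regular Field).** The field $Y$ is *regular* if $\|Y\|_\infty\le\Lambda$ and $|Y(x)-Y(y)|\le\Lambda(|x-y|/w)^{1/2}$ for all $x,y$.

A regular field varies by at most $b$ over distance $\rho(b)$. We have $\operatorname{Var}Y(x)=1$ and $\operatorname{Var}(Y(x)-Y(y))\le d|x-y|/w$. By a union bound, $Y$ is regular with probability at least $1-1/h$, and $E\|Y\|_\infty^4\le C\Lambda^4$.

**Lemma 1.** *There is a coupling of $\sigma_0$ and $g$ such that $\|\sqrt NK\sigma_0-Y-2\delta\|_\infty\le\delta$ with probability at least $1-C/h$.*

*Proof.* Start from fair signs, and switch each $-1$ to $+1$ with probability $2\delta/\sqrt N$. By Chernoff's bound, the switches add between $3\delta/2$ and $5\delta/2$ to every value of $\sqrt NK\sigma_0$, except with probability at most $2h^de^{-c\delta\sqrt N}\le1/h$.

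Partition $\mathbb T$ into boxes with sides between $\lfloor w^{2/3}\rfloor$ and twice that number. In each box independently, couple the sum of the fair signs with the sum of $g$ by (D). A neighborhood consists of at most $Cw^{d/3}$ whole boxes and at most $CNw^{-1/3}$ other nodes.

With probability at least $1-C/h$, all coupling errors are at most $C\Lambda$, and all sums of the fair signs or of $g$ over these other nodes are at most $C(\Lambda Nw^{-1/3})^{1/2}$ in absolute value. After division by $\sqrt N$, the total error is at most $C\Lambda w^{-1/6}<\delta/2$. ∎

**Definition 5 (Admissible Variable and Influence).** A random variable $H=\Phi(Y)$ is *admissible* if $\Phi:\mathbb R^{\mathbb T}\to\mathbb R$ is nondecreasing and $1$-Lipschitz in the supremum norm. Its *influence* at $y$ is
$$\beta_y(H)=E[HZ_y],\qquad\text{where } Z_y=N^{-1/2}\sum_{x\in y+B_{2w}}g_x.$$
We write $H^y$ for the value of $H$ after $g$ is resampled on $y+B_{2w}$. Note that $\|Z_y\|_2\le C$.

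**Lemma 2.** *Let $H$ be admissible.*

1. *The influences are nonnegative. Their sum over any set of nodes $y$ with disjoint cubes $y+B_{2w}$ is at most $1$.*
2. *If $\beta_y(H)\le\beta\le1/2$ for all $y$, then $P(|H-EH|\ge a)\le C\exp\big(-ca\sqrt{\log(1/\beta)}\big)$.*
3. *If $\phi$ is smooth and $0\le\phi'\le1$, then $\sum_yE|\phi(H)-\phi(H^y)|\le CN\,E\phi'(H)$.*

*Proof.* By mollification we may assume that $\Phi$ is smooth. Then $\partial_x\Phi\ge0$ and $\sum_x\partial_x\Phi\le1$. We have $\partial H/\partial g_y=\Gamma_y/\sqrt N$, where
$$\Gamma_y=\sum_{x\in y+W}\partial_x\Phi(Y)\in[0,1],\qquad\sum_y\Gamma_y\le N.$$
Gaussian integration by parts gives $\beta_y=N^{-1}\sum_{y'\in y+B_{2w}}E\Gamma_{y'}$. This proves 1. It also shows that $E\Gamma_y\le\beta_y$, because each $x\in y+W$ is counted $N$ times in this sum.

For 2, take $F=f(H)$ and $A_y=E[f'(H)^2\Gamma_y]/N$. Then $\|\partial_yF\|_2^2\le A_y$. By Cauchy–Schwarz, $\|\partial_yF\|_1^2\le\beta A_y$. The function $a^2/(1+\log(a/b))$ increases in both variables for $a\ge b>0$. So (A) gives
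$$\operatorname{Var}f(H)\le\frac{C\sum_yA_y}{\log(1/\beta)}\le\frac{C\,Ef'(H)^2}{\log(1/\beta)},$$
and (B) applies.

For 3, the gradient of $\phi(H)$ in the variables of $y+B_{2w}$ has Euclidean norm at most $C\phi'(H)\sum_{x\in y+B_{3w}}\partial_x\Phi$. Apply (C) to these variables and sum over $y$. ∎

## 4. The Modified Model

### 4.1 The Flow and Its Threshold Field

**Definition 6 (Modified Model).** For a *level* $\ell\in\mathbb R$, put $\mu^\ell(\cdot,0)=Y-\ell$ and
$$\mu^\ell(\cdot,s+\eta)=e^{-\eta}\mu^\ell(\cdot,s)+(1-e^{-\eta})K\operatorname{sgn}\mu^\ell(\cdot,s),\qquad s=0,\eta,2\eta,\dots$$
Extend $\mu^\ell$ to be constant in time on each interval $[k\eta,(k+1)\eta)$. The *threshold field* is
$$U(x,s)=\sup\{\ell:\mu^\ell(x,s)>0\}.$$

The flow is nondecreasing in $Y$ and strictly decreasing in $\ell$. Therefore
$$\{U>\ell\}\subset\{\mu^\ell>0\}\subset\{U\ge\ell\}.$$
The map $Y\mapsto U(\cdot,s)$ is nondecreasing, and it commutes with adding constants and with the symmetries of the torus. So each $U(x,s)$ is admissible, and $|U|\le\|Y\|_\infty$. The map is also odd. Indeed, for all but countably many $\ell$ the flow never takes the value $0$, and then $-\mu^\ell$ is the flow from $-Y$ at level $-\ell$.

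For regular $Y$, comparison with translates of $Y$ gives
$$\{\mu^\ell(\cdot,s)>0\}+B_{\rho(b)}\subset\{\mu^{\ell-b}(\cdot,s)>0\},\tag{4.1}$$
$$|U(x,s)-U(y,s)|\le b\quad\text{if }|x-y|\le\rho(b).\tag{4.2}$$
For regular $Y$ and $|\ell|\le2\Lambda+1$, we also have
$$\mu^\ell=e^{-s}(Y-\ell)+Ku^\ell+O(\eta\Lambda),\qquad u^\ell(\cdot,s)=\int_0^se^{s'-s}\operatorname{sgn}\mu^\ell(\cdot,s')\,ds'.\tag{4.3}$$

The direct effect of a change of level in (4.3) decays like $e^{-s}$. The next lemma shows that near an interface its total effect does not decay. Put $s_0=\log(1000\Lambda)$.

**Lemma 3.** *There is $c_1>0$ with the following property. Let $Y$ be regular, $|\ell|\le2\Lambda$, $\Lambda w^{-1/2}\le b\le1$ and $s\ge s_0$. If $|\mu^\ell(x,s)|\le1/4$, then*
$$\int_0^{s-1/20}e^{s'-s}K[\operatorname{sgn}\mu^{\ell-b}-\operatorname{sgn}\mu^\ell](x,s')\,ds'\ge2c_1(b/\Lambda)^2.$$

*Proof.* Write $\mu=\mu^\ell$ and $W'=x+B_{w/(10d)}$. Call a time *mixed* if the density of $\{\mu>0\}$ in $x+W$ lies in $[c_0,1-c_0]$. By (2.1), we can choose $c_0$ so small that, at every time that is not mixed, the average of $\operatorname{sgn}\mu\cdot K\operatorname{sgn}\mu$ over $W'$ is at least $3/4$.

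The recursion gives
$$|\mu(\cdot,s'+\eta)|\ge e^{-\eta}|\mu(\cdot,s')|+(1-e^{-\eta})\operatorname{sgn}\mu(\cdot,s')\,K\operatorname{sgn}\mu(\cdot,s').$$
So the average of $|\mu(\cdot,s)|$ over $W'$ is at least
$$\int_0^se^{s'-s}\left(\tfrac34-2\cdot1_{\{s'\text{ mixed}\}}\right)ds'-O(\eta).$$
By (2.1) and (4.3), the same average is at most $0.36$. Hence the mixed times before $s-1/20$ have mass at least $1/10$ under the measure $e^{s'-s}ds'$.

At a mixed time, enlarge $\{\mu>0\}\cap(x+W)$ inside $x+W$ by one lattice step, $\lfloor\rho(b)\rfloor$ times. By (G), each step adds $cN/w$ nodes, unless $c_0N/2$ nodes have already been added. By (4.1), all added nodes have $\mu^{\ell-b}>0$. So at mixed times $K[\operatorname{sgn}\mu^{\ell-b}-\operatorname{sgn}\mu^\ell](x,s')\ge c(b/\Lambda)^2$. ∎

For $Y,\ell,b,s$ as in Lemma 3, we conclude from (4.3) that
$$\mu^\ell(x,s)\ge-\tfrac14\quad\Longrightarrow\quad\mu^{\ell-b}(x,s)\ge\min\left(\tfrac14,\ \mu^\ell(x,s)+c_1(b/\Lambda)^2\right).\tag{4.4}$$
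After time $s_0$, the flow changes by at most $3|s-s'|+O(\eta\Lambda)$ between times $s$ and $s'$. Together with (4.4), this gives a constant $c_2>0$ such that
$$|U(x,s)-U(x,s')|\le b\quad\text{if }s,s'\ge s_0\text{ and }|s-s'|\le c_2(b/\Lambda)^2.\tag{4.5}$$

### 4.2 Comparison with the Original Model

Small errors in the flow can be paid for by slowly raising the level.

**Lemma 4.** *Let $Y$ be regular, $|\ell|\le\Lambda+1$, $w^{-1/100}\le b\le1$ and $s_1\in[0,S]$. Suppose that a measurable function $\nu$ satisfies, on $\mathbb T\times[s_1,S]$,*
$$\nu(\cdot,s)\ge e^{s_1-s}\mu^\ell(\cdot,s_1)+\int_{s_1}^se^{s'-s}K\operatorname{sgn}\nu(\cdot,s')\,ds'-\varepsilon.$$
*Then, for $s\in[s_1,S]$, $U(x,s)>\ell+2b$ implies $\nu(x,s)>0$.*

*Proof.* Put $\ell(s)=\ell+b+bs/S$. We show that $\{\mu^{\ell(s)}(\cdot,s)>0\}\subset\{\nu(\cdot,s)>0\}$ for all $s\in[s_1,S]$. Suppose not, and let $s_*$ be the infimum of the times at which the inclusion fails.

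Take $s\in[s_*,s_*+\varepsilon]$ with $s\le S$, and a node $x$ with $\mu^{\ell(s)}(x,s)>0$. Use (4.3), monotonicity in the level before time $s_1$, and the inclusion on $[s_1,s_*)$. This gives
$$\nu(x,s)\ge\mu^{\ell(s)}(x,s)+e^{-s}b+\int_0^se^{s'-s}K[\operatorname{sgn}\mu^{\ell(s')}-\operatorname{sgn}\mu^{\ell(s)}](x,s')\,ds'-5\varepsilon.$$
The first three terms are nonnegative, and one of them exceeds $5\varepsilon$:

- If $\mu^{\ell(s)}(x,s)>1/4$, the first does.
- If $s<s_0$, the second is at least $b/(1000\Lambda)>5\varepsilon$.
- Otherwise, apply Lemma 3 at level $\ell(s)$, with $b/(20S)$ in place of $b$. The third term is at least $c(b/(S\Lambda))^2\ge cw^{-0.14}>5\varepsilon$.

So the inclusion holds at all such $s$, which contradicts the choice of $s_*$. ∎

The time $t$ of the particle system corresponds to the time
$$s(t)=\log\left(1+\sqrt N(e^t-1)\right)\ge t$$
of the modified model. Let $t_*$ be defined by $s(t_*)=S$.

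**Proposition 2.** *Couple $\sigma_0$ and $g$ as in Lemma 1, independently of the clocks. With probability at least $1-C/h$, for all $x$ and all $t\le t_*$,*
$$U(x,s(t))>-\delta/2\ \Rightarrow\ K\sigma_t(x)>0,\qquad U(x,s(t))<-4\delta\ \Rightarrow\ K\sigma_t(x)<0.$$

*Proof.* For each $x$,
$$\mathcal M_t=e^tK\sigma_t(x)-K\sigma_0(x)-\int_0^te^{t'}K\operatorname{sgn}(K\sigma_{t'})(x)\,dt'$$
is a martingale. Up to time $t$, its jumps are at most $2e^t/N$ and its predictable quadratic variation is at most $2(e^{2t}-1)/N$.

Put $\nu(x,s)=\sqrt Ne^{t-s}K\sigma_t(x)$, where $s=s(t)$. Changing variables gives
$$\nu(x,s)=e^{-s}\sqrt NK\sigma_0(x)+\int_0^se^{s'-s}K\operatorname{sgn}\nu(x,s')\,ds'+\sqrt Ne^{-s}\mathcal M_t.$$
After scaling by $\sqrt Ne^{-s}$, the two bounds above become $2/\sqrt N$ and $4/\sqrt N$. Apply Bernstein's inequality for martingales on each unit interval of $s$. The last term is then at most $\varepsilon$ in absolute value for all $x$ and $s\le S$, except with probability at most $Ch^dS\exp(-c\varepsilon^2\sqrt N)\le1/h$.

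By Lemma 1 we may assume $Y+\delta\le\sqrt NK\sigma_0\le Y+3\delta$. Apply Lemma 4 with $s_1=0$ and $b=\delta/4$, first to $(\nu,Y)$ with $\ell=-\delta$, and then to $(-\nu,-Y)$ with $\ell=3\delta$. ∎

## 5. The Influence Bound

In this section $d\ge2$. Put $\alpha=\delta/20$ and $\psi(a)=\operatorname{sgn}(a)\max(|a|-3\alpha,0)$. Let $Y'$, $\mu'$ and $U'$ be the fields obtained by resampling $g$ on $B_{2w}$. Define
$$\Delta=\sup_{x\in\mathbb T,\ s\in[S/2,S]}|\psi(U(x,s))-\psi(U'(x,s))|.$$

**Theorem 3 (Influence Bound).** $\|\Delta\|_2\le\exp(-c\delta\sqrt{\log w})$.

For $s\le S$, the value $U(x,s)$ depends only on $g$ within distance $w(S/\eta+1)=o(w^4)$ of $x$. So the law of $\Delta$ is the same for all $h\ge w^4$. For the rest of this section we assume $h\le w^4$, so that $\Lambda\le4\log w$. Put
$$\gamma=\frac1{4000d},\qquad R=2\lfloor w^{1+\gamma}\rfloor.$$

### 5.1 A Flat Set between Two Equilibria

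The *energy* of a set $F\subset\mathbb T$ is $J(F)=\langle1_FK1_{F^c}\rangle=J(F^c)$. Expanding the quadratic form gives two relations. The first requires $A\cap F=\emptyset$.
$$J(F\cup A)\le J(F)+\langle1_A(1-2K1_F)\rangle,\tag{5.1}$$
$$J(F\cup G)+J(F\cap G)=J(F)+J(G)-2\langle1_{F\setminus G}K1_{G\setminus F}\rangle.\tag{5.2}$$

**Lemma 5.** *Let $r\ge1$ be an integer, let $E_0+B_{2r}\subset E_1\subset\mathbb T$, and let $e:\mathbb T\to[0,\infty)$. Suppose that, whenever $|x-x_0|\le r$,*
$$K1_{E_0}(x_0)\ge\tfrac12-e(x)\ \text{ if }x_0\in E_0,\qquad K1_{E_1}(x_0)\le\tfrac12+e(x)\ \text{ if }x_0\notin E_1.$$
*Then there is a set $F$ with $E_0\subset F\subset E_1$ such that, for all $z\in B_r$,*
$$\langle1_{F\setminus(F+z)}K1_{(F+z)\setminus F}\rangle\le4\langle e\rangle+4d/w.$$

The left side counts nearby pairs of nodes at which $F$ is entered and left in the direction $z$. It would vanish for a half-space.

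*Proof.* Let $F_0$ minimize $J$ among the sets between $E_0$ and $E_1$. For $1\le j\le r$, put $F_j=F_0\cup(E_0+B_j)$.

Let $x\in F_j\setminus F_{j-1}$. Write $x=x_0+z$ with $x_0\in E_0$ and $|z|\le j$. Choose $z'\in B_{j-1}$ with $|z-z'|\le1$. Since $F_{j-1}\supset E_0+z'$, inequality (2.1) gives
$$K1_{F_{j-1}}(x)\ge K1_{E_0}(x-z')\ge\tfrac12-e(x)-d/w.$$
Sum (5.1) over the disjoint layers $F_j\setminus F_{j-1}$. We obtain $J(F_r)\le J(F_0)+2\langle e\rangle+2d/w$.

Apply the same argument to complements, starting from $F_r^c\supset E_1^c$. It shows that $F=F_r\setminus(E_1^c+B_r)$ satisfies
$$J(F)\le J(F_0)+4\langle e\rangle+4d/w.$$
By construction, $E_0+B_r\subset F$ and $F+B_r\subset E_1$. So for $z\in B_r$, both $F\cup(F+z)$ and $F\cap(F+z)$ lie between $E_0$ and $E_1$. Their energies are therefore at least $J(F_0)$. Since $J(F+z)=J(F)$, the claim follows from (5.2). ∎

### 5.2 Absence of Dips

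**Definition 7 (Dip).** There is a *dip* at $(x,s)$ if, for some $v\in B_{w/8}$,
$$\min\big(U(x+v,s),U(x-v,s)\big)\ge U(x,s)+12w^{-3\gamma}.$$

**Lemma 6.** *There is a deterministic interval $I\subset[S/4,S/2]$ of length $\log w$ such that*
$$\int_IP\big(Y\text{ is regular and there is a dip in }B_{3R}\text{ at time }s\big)\,ds\le w^{-1/100}.$$

*Proof.* Assume that $Y$ is regular and that $s\in[S/4,S]$. Put
$$b=w^{-3\gamma},\qquad\theta=S^{-1/2},\qquad r=\lfloor\rho(b)/2\rfloor,\qquad k=\lfloor w/(4r)\rfloor,\qquad m=\lfloor r/k\rfloor.$$
Both $w/r$ and $k$ equal $w^{6\gamma+o(1)}$, and $\theta=o((b/\Lambda)^2)$.

*Step 1: dissipation.* For $|\ell|\le2\Lambda$, put
$$\mathcal D^\ell(s)=\big\langle|\mu^\ell|\,|\operatorname{sgn}\mu^\ell-u^\ell|\big\rangle=\big\langle\mu^\ell(\operatorname{sgn}\mu^\ell-u^\ell)\big\rangle.$$
By (4.3), $|\mu^\ell-Ku^\ell|\le1/w$ and $\partial_su^\ell=\operatorname{sgn}\mu^\ell-u^\ell$. Hence $\partial_s\langle u^\ell Ku^\ell\rangle\ge2\mathcal D^\ell-4/w$. Since $|\langle u^\ell Ku^\ell\rangle|\le1$,
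$$\int_{S/4}^S\mathcal D^\ell(s)\,ds\le2.\tag{5.3}$$

*Step 2: the flat set.* Fix $s$ and $\ell\in b\mathbb Z$ with $|\ell|\le\Lambda+1$. Put
$$E_0=\{\mu^{\ell+3b}>-\theta\},\qquad E_1=\{\mu^{\ell-b}>\theta\}.$$
By (4.4), $E_0\subset\{U\ge\ell+2b\}$ and $\{U>\ell\}\subset E_1$. So (4.2) gives $E_0+B_{2r}\subset E_1$.

Define
$$f=(1+u^{\ell+3b})1_{E_0^c}+(1-u^{\ell-b})1_{E_1}.$$
Then $\langle f\rangle\le(\mathcal D^{\ell+3b}+\mathcal D^{\ell-b})/\theta$. Moreover $u^{\ell+3b}\le2\cdot1_{E_0}-1+f$ and $u^{\ell-b}\ge2\cdot1_{E_1}-1-f$. Applying $K$, we find
$$K1_{E_0}\ge\tfrac12-\theta-Kf\ \text{ on }E_0,\qquad K1_{E_1}\le\tfrac12+\theta+Kf\ \text{ off }E_1.$$
So Lemma 5 applies with $e(x)=\theta+N^{-1}\sum_{y\in x+B_{2w}}f(y)$. It gives a set $F$ with $\{U>\ell+3b\}\subset F\subset\{U\ge\ell-b\}$ such that, for all $z\in B_r$,
$$\langle1_{F\setminus(F+z)}K1_{(F+z)\setminus F}\rangle\le C\big(\theta+(\mathcal D^{\ell+3b}+\mathcal D^{\ell-b})/\theta\big).\tag{5.4}$$

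*Step 3: counting.* For $z\in B_r$, let $\Theta_{z,\ell}$ be the set of nodes $y$ with $U(y,s)<\ell-2b$ and $U(y\pm kz,s)>\ell+4b$.

Let $y\in\Theta_{z,\ell}$. By (4.2), each $y'\in y+B_r$ has $y'\notin F$ and $y'\pm kz\in F$. So the progression $y'+jz$ meets $F\setminus(F+z)$ for some $1\le j\le k$, and meets $(F+z)\setminus F$ for some $-k<j\le0$. Each of these two sets therefore has at least $r^d/k$ nodes in $y+B_{w/2}$. Any two such nodes are within distance $w$. Averaging over $y$ gives
$$\langle1_{\Theta_{z,\ell}}\rangle\le k^2N^2r^{-2d}\,\langle1_{F\setminus(F+z)}K1_{(F+z)\setminus F}\rangle.\tag{5.5}$$

Now suppose that there is a dip at $x\in B_{3R}$, with vector $v$. Choose $z\in m\mathbb Z^d\cap B_r$ with $|kz-v|\le r$. By (4.2), every $y\in x+B_r$ belongs to $\Theta_{z,\ell}$ for some $\ell\in b\mathbb Z$ with $|\ell|\le\Lambda+1$. There are at most $(Ck)^d$ values of $z$ and at most $C\Lambda/b$ values of $\ell$.

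Let $\bar{\mathcal D}(s)$ be the average of $E[\mathcal D^\ell(s);Y\text{ regular}]$ over $\ell\in b\mathbb Z\cap[-2\Lambda,2\Lambda]$. By Markov's inequality, translation invariance, (5.4) and (5.5), the probability in the statement is at most
$$C(R/r)^d\,k^d\,(\Lambda/b)\,k^2(w/r)^{2d}\left(\theta+\frac{\bar{\mathcal D}(s)}\theta\right)\le w^{33d\gamma+o(1)}\left(\theta+\frac{\bar{\mathcal D}(s)}\theta\right).$$
By (5.3), we can choose $I$ with $\int_I\bar{\mathcal D}\le20\theta^2\log w$. The integral in the statement is then at most $w^{33d\gamma-1/50+o(1)}\le w^{-1/100}$. ∎

### 5.3 Circuits

Let $\Pi$ be the plane through the origin spanned by the first two coordinate axes.

**Lemma 7.** *Fix $s\ge0$. With probability at least $1-Ce^{-c\delta\sqrt{\log w}}$, there is a nearest-neighbor circuit in $\Pi\cap B_{3R}$ that surrounds the origin and on which $U(\cdot,s)>-\alpha/4$.*

*Proof.* In a square of $\Pi$, exactly one of the following exists:

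- a horizontal crossing with $U\ge0$ that may use diagonal steps;
- a vertical nearest-neighbor crossing with $U<0$.

By oddness and rotation invariance, the second is no more likely than the first. So the first has probability at least $1/2$.

Declare an edge of $\Pi$ open if $U>-\alpha/8$ at both ends, and lift this percolation periodically to $\mathbb Z^2$. It is invariant, and positively associated by (F). When $Y$ is regular, (4.2) turns a crossing of the first kind into an open one. So squares are crossed with probability at least $1/3$. By (E), the rectangle $[-4R,4R]\times[-R/2,R/2]$ has an open horizontal crossing with probability at least $c$.

Put $a=\lfloor w^{1+\gamma/2}\rfloor$. For integers $0\le j\le R/(2a)$, let $H_j$ be the maximum, over horizontal nearest-neighbor crossings of
$$[-3R-ja,3R+ja]\times[-R+ja,R-ja],$$
of the minimum of $U(\cdot,s)$ along the crossing. These variables are admissible and nonincreasing in $j$. They satisfy $|H_j|\le\|Y\|_\infty$ and $P(H_j\ge-\alpha/8)\ge c$. By the pigeonhole principle, some $j$ has
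$$EH_{j-1}-EH_{j+1}\le w^{-\gamma/2+o(1)}.$$

Let $H_{j,y}$ be defined like $H_j$, with the rectangle shifted by $y\in\Pi\cap B_a$. Both $H_j$ and $H_{j,y}$ lie between $H_{j+1}$ and $H_{j-1}$. Using $\|X\|_2\le\|X\|_1^{1/3}\|X\|_4^{2/3}$, we get, for every $x$,
$$|\beta_x(H_j)-\beta_{x-y}(H_j)|=|\beta_x(H_j)-\beta_x(H_{j,y})|\le C\|H_j-H_{j,y}\|_2\le w^{-\gamma/6+o(1)}.$$
We can choose $cw^{\gamma/2}$ shifts $y$ for which the cubes $x-y+B_{2w}$ are disjoint. By part 1 of Lemma 2, it follows that $\beta_x(H_j)\le w^{-\gamma/7}$ for every $x$.

Part 2 of Lemma 2 and the bound $P(H_j\ge-\alpha/8)\ge c$ now give $EH_j\ge-\alpha/8-C/\sqrt{\log w}\ge-\alpha/6$. A second application gives
$$P(H_0\le-\alpha/4)\le P(H_j\le-\alpha/4)\le Ce^{-c\alpha\sqrt{\log w}}.$$
Crossings of four translated or rotated copies of $[-3R,3R]\times[-R,R]$ contain the required circuit. ∎

### 5.4 The Bound

*Proof of Theorem 3. Step 1: $U$ is small at a typical node.* Suppose that $Y$ is regular, that the circuit of Lemma 7 exists at time $s$, and that $U(0,s)\le-\alpha$. We show that there is a dip in $B_{3R}$.

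Put $\kappa=\alpha/(72R^2)$. Let $x$ minimize $U(x,s)-\kappa|x|_2^2$ among the nodes of $\Pi$ on or inside the circuit. Then $U(x,s)\le-3\alpha/4$. By (4.2), $x$ is farther than $\rho_0=\rho(\alpha/4)=w^{1-o(1)}$ from the circuit.

Take a vector in $\Pi$ of Euclidean length $\rho_0/2$ orthogonal to $x$, and round it to a lattice vector $v$. Then $|x\cdot v|\le5R$, and minimality gives
$$U(x\pm v,s)-U(x,s)\ge\kappa(|v|_2^2-10R)=w^{-2\gamma-o(1)}.$$
This is a dip.

Combine Lemmas 6 and 7 with the oddness of $U$. Since $\delta\sqrt{\log w}\ge(\log w)^{1/3}$, powers of $\log w$ can be absorbed, and we obtain
$$\int_IP(|U(0,s)|\ge\alpha)\,ds\le q,\qquad\text{where } q=e^{-c\delta\sqrt{\log w}}.\tag{5.6}$$

*Step 2: resampling has little effect during $I$.* Take a smooth function $\phi$ with $0\le\phi'\le1$, $\phi'=0$ on $[-\alpha,\alpha]$, and $\phi'=1$ outside $(-2\alpha,2\alpha)$. Translation invariance, part 3 of Lemma 2 and (5.6) give
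$$E\int_I\sum_x|\phi(U(x,s))-\phi(U'(x,s))|\,ds\le CNq.$$

Now put $b=q^{1/(4d+6)}$. Then $b=w^{-o(1)}$ and $b=o(\alpha)$. Suppose that $Y$ and $Y'$ are regular and that the summand exceeds $5b$ at some point of $\mathbb T\times I$. By (4.2) and (4.5), it exceeds $b$ on at least $\rho(b)^d$ nodes, throughout a subinterval of $I$ of length $c_2(b/\Lambda)^2$. By Markov's inequality, this has probability at most $Cq\Lambda^{2d+2}b^{-2d-3}$.

So, except with probability at most $q^{1/3}$, both fields are regular and
$$|\phi(U)-\phi(U')|\le5b\quad\text{on }\mathbb T\times I.\tag{5.7}$$

*Step 3: later times.* Work on this event, and let $5\alpha/2\le|\ell|\le\Lambda+1$. The function $\phi$ has slope one within distance $\alpha/2$ of $\ell$. So (5.7) gives $\{\mu^\ell>0\}\subset\{\mu'^{\,\ell-6b}>0\}$ throughout $I$.

Let $s_1$ be the right endpoint of $I$. Since $I$ has length $\log w$, (4.3) gives $\mu'^{\,\ell-6b}(\cdot,s_1)\ge\mu^\ell(\cdot,s_1)-C/w$. Hence Lemma 4 applies with $\nu=\mu'^{\,\ell-6b}$. For all $x$ and $s\in[S/2,S]$, it yields
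$$U(x,s)>\ell+2b\quad\Longrightarrow\quad U'(x,s)\ge\ell-6b.$$

Take $\ell=U(x,s)-3b$ if $|U(x,s)|\ge3\alpha$, and $\ell=-3\alpha-3b$ otherwise. In both cases $\psi(U')\ge\psi(U)-9b$ at $(x,s)$. Exchanging $Y$ and $Y'$ gives $\Delta\le9b$.

Finally, $\Delta\le\|Y\|_\infty+\|Y'\|_\infty$ always holds. So $\|\Delta\|_2\le9b+C\Lambda q^{1/12}$, which proves the theorem. ∎

## 6. Proof of the Consensus Theorem

*Proof of Theorem 1.* By enlarging $C$, we may assume that $w$ is large and $\delta\ge(\log w)^{-1/6}$. By monotonicity, we may assume $p=1/2+\delta/\sqrt N$.

Suppose first that $h\le\exp(w^{1/50})$, so that (3.1) holds. Note that $t\ge w>t_*$.

Let $t_x$ be the last ring at $x$ before $t_*$, with $t_x=0$ if there is none. Put
$$s_x=\max(s(t_x),S/2),\qquad V(x)=\psi(U(x,s_x)).$$
The times $t'$ with $s(t')\in[S/2,S]$ form an interval of length at least $S/4$. So $s_x=s(t_x)$ for all $x$, except with probability at most $h^de^{-S/4}\le1/h$.

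The state $\sigma_{t_*}(x)$ is the sign of $K\sigma(x)$ just before $t_x$. Almost surely, $U(x,\cdot)$ is constant near $s(t_x)$ when $t_x>0$. Also, $V(x)>-\alpha$ implies $U(x,s_x)>-4\alpha>-\delta/2$. By Proposition 2, with probability at least $1-C/h$,
$$\sigma_{t_*}\ge\operatorname{sgn}(V+\alpha)\quad\text{on }\mathbb T.\tag{6.1}$$

For each $\ell$, start the particle system at time $t_*$ from $\operatorname{sgn}(V-\ell)$, using the actual clocks. Let $X$ be the supremum of the levels $\ell$ for which this system has state $+1$ at the origin at time $t$. This makes sense for $t=\infty$ as well, since almost surely each of the finitely many starting configurations fixates. On the event (6.1), $X>-\alpha$ implies $\sigma_t(0)=+1$.

Condition on all the clocks, which are independent of $g$. The map $V\mapsto X$ is nondecreasing and odd, and it commutes with adding constants. So $X$ is an admissible and odd function of $Y$. In particular, its conditional mean is zero.

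The resampled variable $X^y$ is independent of $Z_y$. Moreover, $|X-X^y|$ is bounded by a translate of $\Delta$. By Theorem 3, for almost every realization of the clocks and every $y$,
$$\beta_y(X)=E[(X-X^y)Z_y\mid\text{clocks}]\le C\|\Delta\|_2\le e^{-c\delta\sqrt{\log w}}.$$
Part 2 of Lemma 2 gives
$$P(X\le-\alpha)\le C\exp\big(-c\delta^{3/2}(\log w)^{1/4}\big).$$
Adding the failure probability $C/h\le C/w^2$ of (6.1) proves the theorem in this case.

Now let $h>h_1=\lfloor\exp(w^{1/50})\rfloor$, so that $t\le\exp(w^{1/60})$. Put $n=\lfloor h_1/(4w)\rfloor$. Consider chains of $n$ rings at increasing times in $[0,t]$ that end at the origin and have consecutive nodes within distance $w$. Such a chain exists with probability at most $(Nt)^n/n!\le e^{-n}$. If none exists, $\sigma_t(0)$ is determined by the initial states and clocks in $B_{h_1/3}$. So the bound transfers from the torus of side $h_1$. ∎

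*Proof of Corollary 1.* By Theorem 1 at $t=w$, and monotonicity of $E[\sigma_t(0)K\sigma_t(0)]$,
$$E[1-\sigma_\infty(0)K\sigma_\infty(0)]\to0.$$
Fix $L$. If $\sigma_\infty$ is not constant on $B_{Lw}$, this ball contains adjacent nodes $x,y$ in opposite states. Both are stable, so $K\sigma_\infty$ changes sign between them. By (2.1), $|K\sigma_\infty|\le1/2$ on $x+B_{w/(4d)}$. By Markov's inequality, this has probability at most $CL^d\,E[1-\sigma_\infty(0)K\sigma_\infty(0)]\to0$. ∎

*Proof of Proposition 1.* By monotonicity, take $\delta=1$. Let $A=\{0,\dots,w\}$. The neighborhood of every node of $A$ contains $A$.

With probability at least $c$, we have $Y<-5$ on $A$. To see this, require $N^{-1/2}\sum_{x\in A}g_x<-15$, and bound the partial sums on either side of $A$ by Kolmogorov's inequality.

On this event $\mu^{-5}$ stays negative on $A$ forever, because $A$ is a majority of each of these neighborhoods. So $U\le-5$ on $A$. By Proposition 2, outside an event of probability $C/h$, we have $K\sigma_t<0$ on $A$ for all $t\le t_*$. W.h.p. all clocks in $A$ ring before $t_*$. Then $A$ is entirely in state $-1$, and it remains so. ∎

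## 7. Proof of the Size Theorem

In this section $d=2$ and distances are Euclidean. Let $\theta>0$ be a small absolute constant. The first three lemmas are deterministic. The first is close in spirit to the bounds on stable shapes in [13, Proposition 3.10].

**Lemma 8.** *There is $c_\theta>0$ with the following property. Let $A\subset\mathbb Z^2$ be finite and nonempty. Suppose that, for all unit vectors $u$ in an open arc of length $\theta/4$, every maximizer $x$ of $u\cdot x$ over $A$ has at least $(N+1)/2$ points of $A$ in $x+W$. Then $\operatorname{diam}A\ge c_\theta w^3$.*

*Proof.* Let $v\in W$ be a primitive lattice vector orthogonal to some $u$ in the arc. Suppose that $u$ has a unique maximizer $x$. Then neither $x+v$ nor $x-v$ lies in $A$. For every other nonzero $y\in W$, at most one of $x\pm y$ lies in $A$. So $x+W$ contains at most $(N-1)/2$ points of $A$, a contradiction.

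Hence the convex hull of $A$ has an edge parallel to $v$, of length at least $|v|_2$. Primitive vectors have positive density in every sector. So this happens for at least $c'_\theta w^2$ distinct directions with $|v|_2\ge w/2$. The perimeter of the hull is therefore at least $c'_\theta w^3/2$. ∎

From now on, $D$ is a length with $1000w\le D\le c_\theta w^3/10$.

**Definition 8 (Wall).** Given a point $x$ and a unit vector $n$, use orthonormal coordinates $(\xi,\zeta)$ centered at $x$, with $\zeta$-axis along $n$. A *$D$-wall at $(x,n)$* is the graph $\zeta=f(\xi)$ of a $\theta$-Lipschitz function with $f(0)=0$ that has the following property. For every node $z$ on or above the graph with $|\xi(z)|\le D/20$, at most $\theta^{1/40}N$ particles of $z+W$ are in state $+1$ and lie strictly below the graph.

The existence of a wall is a decreasing event.

**Lemma 9.** *Suppose that $\sigma(x)=-1$ and that all particles within distance $2D$ of $x$ are stable. Let $A$ be the set of $-1$ particles in the square $Q=\{|\xi|,|\zeta|\le D\}$. If $\zeta\le\theta|\xi|/10$ on $A$, then there is a $D$-wall at $(x,n)$.*

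*Proof.* Put $f(a)=\max_{y\in A}(\zeta(y)-\theta|\xi(y)-a|)$. This function is $\theta$-Lipschitz and $f(0)=0$. The set $A$ lies on or below its graph, and every maximizer lies on the graph.

*Step 1: for $|a|\le D/10$, a maximizer $y^*$ has $|\xi(y^*)-a|\le2w$.* Suppose that $\xi(y^*)>a+2w$; the other case is symmetric. Then $y^*$ maximizes $\zeta-\theta\xi$ over $A'=A\cap\{\xi\ge a\}$.

Let $\lambda\in(\theta/2,\theta)$, and let $y$ maximize $\zeta-\lambda\xi$ over $A'$. Comparing $y$ with $y^*$ gives $\xi(y)\ge\xi(y^*)$ and
$$\zeta(y)-\lambda\xi(y)\ge f(a)-\lambda a\ge-\theta D/5.$$
Since $\zeta(y)\le\theta|\xi(y)|/10$, it follows that $\xi(y)\le D/2$ and $|\zeta(y)|\le\theta D$. Thus $y+W\subset Q\cap\{\xi\ge a\}$. As $y$ is stable, $A'$ satisfies the hypothesis of Lemma 8. This contradicts $\operatorname{diam}A'\le3D$.

*Step 2: half-neighborhoods below the graph are almost entirely in state $-1$.* Let $z_a$ be the point $(a,f(a))$. Let $W_a$ be the part of the lattice-aligned square $z_a+[-w,w]^2$ on which $\zeta\le f(a)$.

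Suppose that a point of $A$ lies within distance $\epsilon w$ of $z_a$, where $\epsilon\ge\theta$ is small. That particle is stable, and $A$ lies on or below the graph. So $W_a$ contains at most $C\epsilon N$ particles in state $+1$. Consequently, for $|a'-a|\le w/2$, a point of $A$ lies within distance $C\sqrt\epsilon\,w$ of $z_{a'}$.

Start from the points given by Step 1 and iterate this four times. We find that $W_a$ contains at most $C\theta^{1/16}N$ particles in state $+1$, for every $|a|\le D/10$.

*Step 3: the wall property.* Let $z$ be as in Definition 8. Put $\lambda=\theta^{1/32}$ and $w_n=\max_{v\in W}n\cdot v$. A node $y\in z+W$ below the graph has depth $f(\xi(y))-\zeta(y)\le w_n+2\theta w$. At most $C\lambda N$ such nodes have depth outside $[\lambda w,w_n-\lambda w]$.

For any other such $y$, convexity shows that $y+[-w,w]^2$ contains a disc of radius $\lambda w/2$ centered at height $f(\xi(y))$. So $y\in W_a$ for all $a$ in an interval of length $c\lambda w$, lying within $4w$ of $\xi(z)$. Integrating the bound of Step 2 over $a$, at most $C\theta^{1/16}N/\lambda$ of these nodes are in state $+1$. The total is at most $C\theta^{1/32}N\le\theta^{1/40}N$. ∎

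**Lemma 10.** *Let $n_1,\dots,n_4$ be the successive rotations of a unit vector by $90^\circ$. Suppose that, for each $i$, there is a $D$-wall at some $(x_i,n_i')$ with $|x_i+Dn_i/100|_2\le2\theta D$ and $|n_i'-n_i|_2\le\theta$. If all particles within distance $D$ of the origin are stable, then $\sigma(0)=-1$.*

*Proof.* Let $\Omega$ be the set of nodes within distance $D/50$ of the origin that lie on or above all four walls. It contains the origin and lies in the disc of radius $D/60$. For each $z\in\Omega$, the set $(z+W)\setminus\Omega$ contains at most $4\theta^{1/40}N$ particles in state $+1$.

Let $A$ be the set of $+1$ particles in $\Omega$, and suppose that $A\ne\emptyset$. Let $u$ be a unit vector within $10^\circ$ of the direction of $n_1+n_2$, and let $x$ maximize $u\cdot x$ over $A$. We claim that $x+W\subset\Omega$. Lemma 8 then gives $\operatorname{diam}A>D$, a contradiction.

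Suppose that $x+W$ contains a node below the $i$th wall. Then every $y\in A$ satisfies
$$u\cdot(y-x)\le0,\qquad-n_i'\cdot(y-x)\le3w+\theta|y-x|_2.$$
The angle between $u$ and $-n_i'$ lies between $30^\circ$ and $150^\circ$. So the vector $v=u-n_i'$ satisfies
$$v\cdot(y-x)\le6w-c_3|y-x|_2\quad\text{on }A,$$
for an absolute constant $c_3>0$.

Put $L=2+12/c_3$. Let $x^*$ maximize
$$\chi(y)=v\cdot(y-x)+\frac{c_3}{2Lw}|y-x|_2^2$$
over the points of $A$ within distance $Lw$ of $x$. On this set $\chi(y)\le6w-c_3|y-x|_2/2$, while $\chi(x)=0$. Hence $|x^*-x|_2\le(L-2)w$.

It follows that $A\cap(x^*+W)$ lies in $\{\chi\le\chi(x^*)\}$. This set is a disc of radius at most $Cw$ with $x^*$ on its boundary. It covers at most $(1/2-c)N$ nodes of $x^*+W$, where $c>0$ does not depend on $\theta$. For small $\theta$, the particle at $x^*$ is therefore not stable. This contradiction proves the claim. ∎

*Proof of Theorem 2.* Fix $\theta$ so that Lemmas 9 and 10 hold.

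A particle that is not stable flips at rate one, so $\int_0^\infty P(0\text{ is not stable at time }t)\,dt\le N$. Hence there is a deterministic $t\in[w^{20},2w^{20}]$ at which the event $\mathcal F$ that all particles in $B_{w^4}$ are stable has probability at least $1-w^{-9}$. We work at this time. By Theorem 1 with $\delta=(\log w)^{-1/7}$,
$$q_1:=P(\sigma_t(0)=-1)+P(\mathcal F^c)\le C\exp\big(-c(\log w)^{1/28}\big).$$

*Walls are rare.* For a node $x$ and a unit vector $n$, let $\mathcal W_D(x,n)$ be the event that there is a $D$-wall at some $(x',n')$ with $|x'-x|_2\le\theta D$ and $|n'-n|_2\le\theta$. It is decreasing. Its probability does not depend on $x$, and is unchanged when $n$ is rotated by $90^\circ$. Place four such events as in Lemma 10. By (F),
$$P(\mathcal W_D(x,n))^4\le q_1.\tag{7.1}$$

*The nearest $-1$ particle is far away.* Let $x$ be a $-1$ particle nearest to the origin, if there is one. Put $L_0=10^4w/\theta$ and $L_1=3w^3\log w$.

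If $\mathcal F$ holds and $|x|_2\le L_0$, there are at least $N/2$ particles in state $-1$ within distance $2L_0$ of the origin. By Markov's inequality, this has probability at most $Cq_1$.

Suppose instead that $\mathcal F$ holds and $L\le|x|_2\le2L$, where $L=2^jL_0\le L_1$. Put $D=\min(\theta L/10,c_\theta w^3/10)$ and $n=-x/|x|_2$. The open disc of radius $|x|_2$ about the origin contains no $-1$ particle. So, in the coordinates at $(x,n)$, the $-1$ particles of $Q$ satisfy $\zeta\le\xi^2/L\le\theta|\xi|/10$. By Lemma 9, there is a $D$-wall at $(x,n)$.

For each $L$, the possible pairs $(x,n)$ are covered by at most $C(L/D)^2\le C\log^2w$ events $\mathcal W_D$. There are at most $C\log w$ values of $L$. By (7.1), the probability that some $-1$ particle lies within distance $L_1$ of the origin is at most
$$Cq_1+Cq_1^{1/4}\log^3w\to0.$$

*The ball is permanent.* Let $Z$ be the set of lattice points of the form $\sum_{v\in W}a_vv$, with real coefficients $|a_v|\le1$. Then $0\in Z\subset B_{Nw}$. For $z\in Z$ and $v\in W$, at least one of $z\pm v$ lies in $Z$. So every point of $Z$ has at least $(N+1)/2$ points of $Z$ in its neighborhood, and a monochromatic translate of $Z$ never changes.

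W.h.p. all translates $y+Z$ with $y\in B_{w^3\log w}$ are in state $+1$ at time $t$. This completes the proof. ∎

## 8. Conclusions and Future Directions

At intolerance $1/2$ and in dimension at least two, an initial advantage smaller than the fluctuation of a single neighborhood selects the state of a typical particle. In the plane the selected region is permanent, however large the system is.

Several questions are not settled here.

- The results say nothing at exactly $p=1/2$.
- The logarithmic gain comes from Talagrand's inequality. We expect the true width of the transition to be $N^{-1/2-a}$ for some $a>0$.
- For $d\ge3$ on very large tori and on $\mathbb Z^d$, Corollary 1 gives large monochromatic balls in the final configuration, but it does not identify their state.
- We have treated only exponential flipping times, for which the dynamics are monotone.
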